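% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification 1200
\NoRunningHeads

\topmatter
\title
A short proof of the central limit theorem for fields of martingale differences
\endtitle

\abstract
We give a short proof of Voln\'y's theorem that the normalised rectangular sums of a stationary multiple field of square integrable martingale differences converge to a mixture of normal laws. The dimension is arbitrary, the action need not be ergodic, and the filtrations need not commute.

The field is multiplied by independent Gaussian weights, one sequence for each direction. The weighted sums converge by subadditivity. A one-dimensional martingale argument then removes the weights, one direction at a time.

The proof also gives a formula for the limit law and determines its atom at zero.
\endabstract
\endtopmatter

\document

\subheading{1. Introduction and central limit theorems}
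By the theorem of Billingsley \cite{B61} and Ibragimov \cite{I}, the normalised sums of a stationary ergodic sequence of square integrable martingale differences are asymptotically normal. Without ergodicity the variance of the limit becomes random (cf\. \cite{HaHe}). This note concerns the corresponding theorem for random fields.

Let $(T_{\underline{k}})_{\underline{k}\in\Bbb Z^d}$ be a measure preserving action of $\Bbb Z^d$ on a probability space $(\Omega,\Cal A,\mu)$, and put $U_{\underline{k}}f=f\circ T_{\underline{k}}$ for a real function $f$. The unit vectors of $\Bbb Z^d$ are $\underline{e_1},\dots,\underline{e_d}$, and inequalities between vectors are read coordinatewise. For $\underline{n}\in\Bbb N^d$ we write $|\underline{n}|=n_1\cdots n_d$, and $\underline{n}\to\infty$ stands for $\min_q n_q\to\infty$.

We use the definitions of \cite{V19}. A {\it multiple filtration} consists of $d$ increasing sequences of $\sigma$-algebras $(\Cal F^{(q)}_j)_{j\in\Bbb Z}$, $1\leq q\leq d$, with
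$$
  T_{-\underline{k}}\,\Cal F^{(q)}_j=\Cal F^{(q)}_{j+k_q},\qquad j\in\Bbb Z,\ \underline{k}\in\Bbb Z^d.
$$
The field $(U_{\underline{k}}f)_{\underline{k}}$ is a {\it multiple field of martingale differences} if, for some multiple filtration and every $q$, the function $f$ is $\Cal F^{(q)}_0$-measurable and $E(f\,|\,\Cal F^{(q)}_{-1})=0$. Orthomartingale differences, which come from a completely commuting filtration, are a special case.

When $d\geq2$, the limit can fail to be normal even for an ergodic action.
\medskip

\underbar{Example} (Wang and Woodroofe \cite{WaW}). Let $U_{j,k}f=\alpha_j\beta_k$, where all $\alpha_j,\beta_k$ are independent and $\Cal N(0,1)$. A sum over a rectangle factorises, so after normalisation it has the law of $\alpha_0\beta_0$.
\medskip

The limit is normal for Bernoulli fields \cite{WaW} and, more generally, when some $T_{\underline{e_q}}$ is ergodic (\cite{V15}, see also \cite{CDV}). The general result is \cite{V19, Theorem 1}.

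\proclaim{Theorem 1 (Voln\'y)} Let $f\in L^2$ generate a multiple field of martingale differences. There is a random variable $\eta^2\geq0$ with $E\eta^2=\|f\|_2^2$ such that, as $\underline{n}\to\infty$, the law of
$$
  \frac1{\sqrt{|\underline{n}|}}\sum_{\underline{1}\leq\underline{k}\leq\underline{n}}U_{\underline{k}}f
$$
tends weakly to the law with characteristic function $E\exp(-\eta^2t^2/2)$, and the law of
$$
  \frac1{|\underline{n}|}\sum_{k_1=1}^{n_1}\Big(\sum_{k_2=1}^{n_2}\dots\sum_{k_d=1}^{n_d}U_{\underline{k}}f\Big)^2
$$
tends weakly to the law of $\eta^2$.
\endproclaim

For $d=2$, the proof in \cite{V19} first reduces to bounded $f$. It then constructs a limit process in each direction, by ergodic decomposition, the Cram\'er-Wold device and Kolmogorov's extension theorem. The two iterated limits are matched by a comparison of fourth moments, and a generalisation of McLeish's theorem \cite{Mc} concludes. The case $d>2$ is only sketched there. Voln\'y later pointed out that it needs further arguments and supplied them in \cite{V26}, for ergodic actions with a completely commuting filtration, by an induction starting from $d=2$. In both papers the reduction to bounded $f$ uses the commuting projections of the orthomartingale setting. The possible limit laws are studied in \cite{GLV} and \cite{V26}.

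The proof below needs no reduction to bounded $f$, no limit processes and no comparison of iterated limits, and it is the same for every $d$. Let $g^{(q)}_j$, $1\leq q\leq d$, $j\geq1$, be independent $\Cal N(0,1)$ random variables on a second probability space $\Omega'$. We work on $\Omega\times\Omega'$ with the product measure. The transformations $T_{\underline{k}}$ act on the first factor only, so they leave the weights $g^{(q)}_j$ unchanged. For $0\leq q\leq d$ put
$$
  Z^{(q)}_{\underline{n}}=\frac1{\sqrt{|\underline{n}|}}\sum_{\underline{1}\leq\underline{k}\leq\underline{n}}
  g^{(1)}_{k_1}\cdots g^{(q)}_{k_q}\,U_{\underline{k}}f .
$$
Empty products equal 1, so $Z^{(0)}_{\underline{n}}$ is the sum in Theorem 1. At the other end, $Z^{(d)}_{\underline{n}}$ converges without any martingale assumption.

\proclaim{Theorem 2} For every $f\in L^2$ there is a random variable $\eta^2\geq0$ with $E\eta^2=\|f\|_2^2$ such that for all $t\in\Bbb R$
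$$
  \lim_{\underline{n}\to\infty}E\exp\big(itZ^{(d)}_{\underline{n}}\big)
  =\inf_{\underline{n}\in\Bbb N^d}E\exp\big(itZ^{(d)}_{\underline{n}}\big)=E\exp(-\eta^2t^2/2).
$$
\endproclaim

The next statement leads from $Z^{(q)}_{\underline{n}}$ to $Z^{(q-1)}_{\underline{n}}$. It involves one transformation and one filtration. The vector $\underline{v}\in\Bbb N^{d-1}$ is only a parameter, and is absent if $d=1$.

\proclaim{Proposition 3} Let $T$ be an automorphism of a probability space. For each $\underline{v}$ let $X_{j,\underline{v}}=X_{0,\underline{v}}\circ T^j$, $j\in\Bbb Z$, be martingale differences for a filtration $(\Cal F_j)_{j\in\Bbb Z}$. Suppose that, for some random variable $\eta^2\geq 0$,
\roster
\item"(i)" $Q_{n,\underline{v}}=\frac1n\sum_{j=1}^nX_{j,\underline{v}}^2$ converges in distribution to $\eta^2$ as $(n,\underline{v})\to\infty$,
\item"(ii)" $EX_{0,\underline{v}}^2=E\eta^2<\infty$ for all $\underline{v}$.
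\endroster
Then for all $t\in\Bbb R$, as $(n,\underline{v})\to\infty$,
$$
  E\exp\Big(\frac{it}{\sqrt n}\sum_{j=1}^nX_{j,\underline{v}}\Big)\to E\exp(-\eta^2t^2/2).
$$
\endproclaim

Several ingredients are borrowed. The idea of showing that $Q_{n,\underline{v}}$ is nearly invariant through a near equality in Jensen's inequality is Voln\'y's, as are the uses of Laplace transforms and of an $\Cal F_0$-measurable variance (\cite{V19}, Lemmas 8 and 7 and Proposition 3 there). A theorem for stationary rows with a constant limit variance is in \cite{PZ}. Theorem 2 rests on the argument of Fekete's lemma in several variables (cf\. \cite{C}). Gaussian multipliers are a classical device (cf\. \cite{LT}), and Gaussian multilinear forms occur in \cite{GLV} as the limits for actions of product type. What appears to be new is the use of weights to create subadditivity in every direction, followed by their successive removal.

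\subheading{2. Proofs of Theorems 1, 2 and of Proposition 3}
Besides the $L^1$ ergodic theorem and L\'evy's continuity theorem, we use two textbook facts about random variables $Y_l\geq0$.
\roster
\item"(A)" If $E\exp(-sY_l)\to L(s)$ for all $s>0$ and $L(0+)=1$, then $L$ is the Laplace transform of a random variable $Y\geq0$, and $Y_l\to Y$ in distribution \cite{F, Section XIII.1}.
\item"(B)" If $Y_l\to Y$ in distribution and $EY_l=EY<\infty$ for all $l$, then the sequence $(Y_l)$ is uniformly integrable \cite{B68, Theorem 5.4}.
\endroster
Limits as $\underline{n}\to\infty$ can be checked along sequences, so it is enough to have these facts for sequences.

We first cut the sums into slices. For $1\leq q\leq d$ let $\underline{v}=(n_p)_{p\neq q}$ and define
$$
  X^{(q)}_{j,\underline{v}}=\frac1{\sqrt{|\underline{v}|}}\sum_{\underline{k}}
  g^{(1)}_{k_1}\cdots g^{(q-1)}_{k_{q-1}}\,U_{\underline{k}}f\quad(j\in\Bbb Z),\qquad
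  Q^{(q)}_{\underline{n}}=\frac1{n_q}\sum_{j=1}^{n_q}\big(X^{(q)}_{j,\underline{v}}\big)^2,
$$
where the first sum is over the $\underline{k}$ with $k_q=j$ and $1\leq k_p\leq n_p$ for $p\neq q$. The sequence $X^{(q)}_{j,\underline{v}}=X^{(q)}_{0,\underline{v}}\circ T_{\underline{e_q}}^j$ is stationary and does not depend on $n_q$. We have
$$
  Z^{(q-1)}_{\underline{n}}=\frac1{\sqrt{n_q}}\sum_{j=1}^{n_q}X^{(q)}_{j,\underline{v}},\qquad
  Z^{(q)}_{\underline{n}}=\frac1{\sqrt{n_q}}\sum_{j=1}^{n_q}g^{(q)}_jX^{(q)}_{j,\underline{v}}. \tag1
$$
The weights $g^{(q)}_j$ are independent of these slices. Given the slices, $Z^{(q)}_{\underline{n}}$ is therefore centred normal with variance $Q^{(q)}_{\underline{n}}$, and
$$
  E\exp\big(itZ^{(q)}_{\underline{n}}\big)=E\exp\big(-t^2Q^{(q)}_{\underline{n}}/2\big). \tag2
$$

\demo{Proof of Theorem 2} Fix $t$ and let $a(\underline{n})\in[0,1]$ be the common value in (2) for $q=d$. Given $m\geq1$, write $n_d=bm+r$ with $0\leq r<m$. Then $Q^{(d)}_{\underline{n}}$ is a convex combination of $b$ averages over blocks of length $m$, each with coefficient $m/n_d$, and of a nonnegative term with coefficient $r/n_d$. By stationarity each block average has the law of $Q^{(d)}_{(n_1,\dots,n_{d-1},m)}$. The function $x\mapsto\exp(-t^2x/2)$ is convex and at most 1 on $[0,\infty)$, so
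$$
  a(\underline{n})\leq a(n_1,\dots,n_{d-1},m)+\frac m{n_d}.
$$
In $Z^{(d)}_{\underline{n}}$ every direction carries its own weights, so any direction can be taken as the last one. The same inequality thus holds in each coordinate. Changing the coordinates one after another gives
$$
  a(\underline{n})\leq a(\underline{m})+\sum_{q=1}^d\frac{m_q}{n_q},\qquad \underline{m},\underline{n}\in\Bbb N^d.
$$
Hence $\limsup_{\underline{n}\to\infty}a(\underline{n})\leq\inf_{\underline{m}}a(\underline{m})$, that is, $a(\underline{n})$ converges to its infimum.

Denote this limit by $L(s)$, where $s=t^2/2$. The products of weights in a slice are orthonormal, so $EQ^{(d)}_{\underline{n}}=\|f\|_2^2$. By Jensen's inequality, and because $L(s)$ is an infimum,
$$
  \exp(-s\|f\|_2^2)\leq L(s)\leq E\exp\big(-sQ^{(d)}_{\underline{1}}\big).
$$
Both bounds equal $1-s\|f\|_2^2+o(s)$ as $s\searrow0$. By (A), $L(s)=E\exp(-s\eta^2)$ for a random variable $\eta^2\geq0$. By monotone convergence, $E\eta^2=\lim_{s\searrow0}(1-L(s))/s=\|f\|_2^2$.
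\qed
\enddemo

\demo{Proof of Proposition 3} We need an elementary inequality, proved at the end of this section.

\proclaim{Lemma 4} Let $\xi_1,\dots,\xi_n\in L^2$ be martingale differences for $\Cal F_0\subset\dots\subset\Cal F_n$, and let $A\geq0$ be integrable and $\Cal F_0$-measurable. Put $S=\sum_j\xi_j$ and $V=\sum_j\xi_j^2$. Then, with an absolute constant $C$,
$$
  \big|Ee^{iS}-Ee^{-A/2}\big|\leq\frac12E|V-A|+C\sum_{j=1}^nE\big[\xi_j^2\min(1,|\xi_j|)\big].
$$
\endproclaim

Let $\Cal I$ be the $\sigma$-algebra of $T$-invariant sets and $\sigma^2_{\underline{v}}=E(X_{0,\underline{v}}^2\,|\,\Cal I)$. By the ergodic theorem for $T^{-1}$, $\sigma^2_{\underline{v}}$ is a limit of averages of $X_{j,\underline{v}}^2$, $j\leq0$, so it can be taken $\Cal F_0$-measurable. By the ergodic theorem for $T$, it is the $L^1$ limit of $Q_{n,\underline{v}}$ as $n\to\infty$. For a bounded continuous $h$, the joint limit in (i) then gives
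$$
  \lim_{\underline{v}\to\infty}Eh(\sigma^2_{\underline{v}})
  =\lim_{\underline{v}\to\infty}\lim_{n\to\infty}Eh(Q_{n,\underline{v}})=Eh(\eta^2). \tag3
$$

Now let $(n,\underline{v})\to\infty$ along an arbitrary sequence, put $m=[\sqrt n]$, and drop $\underline{v}$ from the notation. Each of $Q_n$, $Q_m$, $\sigma^2$ converges in distribution to $\eta^2$ and has mean $E\eta^2$. By (B), all three are uniformly integrable. By Lemma 4 with $\xi_j=tX_j/\sqrt n$ and $A=t^2\sigma^2$, together with (3), it suffices to prove that
$$
  E|Q_n-\sigma^2|\to0\qquad\text{and}\qquad E\big[X_0^2\min(1,|tX_0|/\sqrt n)\big]\to0. \tag4
$$

Since $E(Q_n\,|\,\Cal I)=\sigma^2$, the conditional Jensen inequality gives $Ee^{-Q_n-\sigma^2}\geq Ee^{-2\sigma^2}$. Expanding the square, we get from (i) and (3)
$$
  \big\|e^{-Q_n}-e^{-\sigma^2}\big\|_2^2\leq Ee^{-2Q_n}-Ee^{-2\sigma^2}\to0.
$$
For $x,y\in[0,K]$ we have $|x-y|\leq e^K|e^{-x}-e^{-y}|$, so
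$$
  E|Q_n-\sigma^2|\leq e^K\big\|e^{-Q_n}-e^{-\sigma^2}\big\|_2+E\big[(Q_n+\sigma^2)1_{Q_n+\sigma^2>K}\big].
$$
The last term is uniformly small for large $K$. This proves the first part of (4).

For $1\leq j\leq m$ we have $X_j^2\leq mQ_m$. By stationarity,
$$
\align
  E\big[X_0^2\min(1,|tX_0|/\sqrt n)\big]&=\frac1m\sum_{j=1}^mE\big[X_j^2\min(1,|tX_j|/\sqrt n)\big]\\
  &\leq E\big[Q_m\min\big(1,|t|\sqrt{mQ_m/n}\big)\big].
\endalign
$$
This tends to zero because $m/n\to0$ and the $Q_m$ are uniformly integrable.
\qed
\enddemo

\demo{Proof of Theorem 1} For every $q$, the function $U_{\underline{k}}f$ is $\Cal F^{(q)}_{k_q}$-measurable and has conditional expectation zero given $\Cal F^{(q)}_{k_q-1}$. In particular the $U_{\underline{k}}f$ are pairwise orthogonal, so $\|X^{(q)}_{0,\underline{v}}\|_2=\|f\|_2$. The $\sigma$-algebra $\Cal G$ generated by the weights is independent of $\Cal A$. Hence $(X^{(q)}_{j,\underline{v}})_j$ are martingale differences for the filtration $(\Cal F^{(q)}_j\vee\Cal G)_j$.

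Take $\eta^2$ from Theorem 2. We show for $q=d,d-1,\dots,0$ that
$$
  \lim_{\underline{n}\to\infty}E\exp\big(itZ^{(q)}_{\underline{n}}\big)=E\exp(-\eta^2t^2/2),\qquad t\in\Bbb R. \tag5
$$
For $q=d$ this is Theorem 2. Suppose that (5) holds for some $q\geq1$. By (2) and (A),
$$
  Q^{(q)}_{\underline{n}}\to\eta^2\quad\text{in distribution as}\ \ \underline{n}\to\infty. \tag6
$$
Thus Proposition 3 applies to the slices $X^{(q)}_{j,\underline{v}}$, with $T=T_{\underline{e_q}}$. By (1), its conclusion is (5) for $q-1$.

The two assertions of Theorem 1 are (5) for $q=0$ and (6) for $q=1$.
\qed
\enddemo

\demo{Proof of Lemma 4} We combine the classical telescoping of characteristic functions (cf\. \cite{Br}) with the factor $1+ix$ used in \cite{Mc}. For real $x$ and $0\leq\delta\leq x^2$,
$$
  \big|1-(1+ix)e^{-ix-\delta/2}\big|\leq\frac12(x^2-\delta)+Cx^2\min(1,|x|). \tag7
$$
Indeed, for $|x|>1$ the left side is at most $2+|x|\leq3x^2$. For $|x|\leq1$, multiply the expansions $(1+ix)e^{-ix}=1+x^2/2+O(|x|^3)$ and $e^{-\delta/2}=1-\delta/2+O(x^4)$.

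For $0\leq j\leq n$ put
$$
  R_j=(A-\xi_1^2-\dots-\xi_j^2)^+,\qquad W_j=\exp\big(i(\xi_1+\dots+\xi_j)-R_j/2\big).
$$
Then $W_j$ is $\Cal F_j$-measurable, $|W_j|\leq1$, and $W_0=e^{-A/2}$. The differences $\delta_j=R_{j-1}-R_j$ satisfy
$$
  0\leq\delta_j\leq\xi_j^2,\qquad \sum_{j=1}^n(\xi_j^2-\delta_j)=V-A+(A-V)^+=(V-A)^+.
$$
Since $E(W_{j-1}\xi_j)=0$ and $W_{j-1}=W_je^{-i\xi_j-\delta_j/2}$,
$$
  EW_j-EW_{j-1}=E\Big[W_j\big(1-(1+i\xi_j)e^{-i\xi_j-\delta_j/2}\big)\Big].
$$
Summing over $j$ and using (7), we obtain
$$
  \big|EW_n-Ee^{-A/2}\big|\leq\frac12E(V-A)^++C\sum_{j=1}^nE\big[\xi_j^2\min(1,|\xi_j|)\big].
$$
Finally, $|e^{iS}-W_n|\leq R_n/2=(A-V)^+/2$, and the lemma follows.
\qed
\enddemo

\subheading{3. Applications}
The proof also yields some information on $\eta^2$. Below, (a) is the additional formula in \cite{V26, Theorem 1}, and (b) is the theorem of \cite{V15}; both are obtained here for multiple filtrations. Part (c) says when $\eta^2$ is strictly positive.

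\proclaim{Corollary 5} Under the assumptions of Theorem 1, let $\Cal I_1$ be the $\sigma$-algebra of $T_{\underline{e_1}}$-invariant sets in $\Cal A$.
\roster
\item"(a)" $E\big((X^{(1)}_{0,\underline{v}})^2\,|\,\Cal I_1\big)$ converges in distribution to $\eta^2$ as $\underline{v}\to\infty$.
\item"(b)" If some $T_{\underline{e_q}}$ is ergodic, the limit law is $\Cal N(0,\|f\|_2^2)$.
\item"(c)" $P(\eta^2=0)=\mu(U_{\underline{k}}f=0\ \text{for all}\ \underline{k}\in\Bbb Z^d)$. In particular, $\eta^2>0$ almost surely if the action is ergodic and $\|f\|_2>0$.
\endroster
\endproclaim

\demo{Proof} The slices $X^{(1)}_{j,\underline{v}}$ contain no weights, so Proposition 3 applies to them on $\Omega$ itself, and (a) is (3). For (b), renumber the directions so that $q=1$. The conditional expectations in (a) then all equal $\|f\|_2^2$.

For (c), Theorem 2 and (2) give
$$
  P(\eta^2=0)=\inf_{s>0}Ee^{-s\eta^2}=\inf_{\underline{n}}\,\inf_{s>0}E\exp\big(-sQ^{(d)}_{\underline{n}}\big)
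  =\inf_{\underline{n}}P\big(Q^{(d)}_{\underline{n}}=0\big).
$$
For fixed $\omega\in\Omega$, each slice $X^{(d)}_{j,\underline{v}}$ is a polynomial in the weights with coefficients $U_{\underline{k}}f(\omega)/\sqrt{|\underline{v}|}$. A nonzero polynomial in independent normal variables is almost surely nonzero. Hence
$$
  P\big(Q^{(d)}_{\underline{n}}=0\big)=\mu(U_{\underline{k}}f=0\ \text{for all}\ \underline{1}\leq\underline{k}\leq\underline{n}).
$$
By stationarity, the infimum over $\underline{n}$ is the measure of the set on which all $U_{\underline{k}}f$, $\underline{k}\in\Bbb Z^d$, vanish. This set is invariant, which gives the last assertion.
\qed
\enddemo

\Refs
\widestnumber\key{HaHe}

\ref\key B61 \by P. Billingsley \paper The Lindeberg-L\'evy theorem for martingales \jour Proc. Amer. Math. Soc. \vol 12 \yr 1961 \pages 788--792 \endref

\ref\key B68 \by P. Billingsley \book Convergence of Probability Measures \publ Wiley \publaddr New York \yr 1968 \endref

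\ref\key Br \by B. M. Brown \paper Martingale central limit theorems \jour Ann. Math. Statist. \vol 42 \yr 1971 \pages 59--66 \endref

\ref\key C \by S. Capobianco \paper Multidimensional cellular automata and generalization of Fekete's lemma \paperinfo arXiv:0707.3903 \yr 2007 \endref

\ref\key CDV \by C. Cuny, J. Dedecker, and D. Voln\'y \paper A functional CLT for fields of commuting transformations via martingale approximation \jour J. Math. Sci. \vol 219 \yr 2016 \pages 765--781 \endref

\ref\key F \by W. Feller \book An Introduction to Probability Theory and Its Applications, Vol. II \bookinfo 2nd ed. \publ Wiley \publaddr New York \yr 1971 \endref

\ref\key GLV \by D. Giraudo, E. Lesigne, and D. Voln\'y \paper On the limit in the CLT for a field of martingale differences with respect to a completely commuting invariant filtration \jour Ann. H. Lebesgue \vol 9 \yr 2026 \pages 185--204 \endref

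\ref\key HaHe \by P. Hall and C. C. Heyde \book Martingale Limit Theory and Its Application \publ Academic Press \publaddr New York \yr 1980 \endref

\ref\key I \by I. A. Ibragimov \paper A central limit theorem for a class of dependent random variables \jour Theory Probab. Appl. \vol 8 \yr 1963 \pages 83--89 \endref

\ref\key LT \by M. Ledoux and M. Talagrand \book Probability in Banach Spaces \publ Springer \publaddr Berlin \yr 1991 \endref

\ref\key Mc \by D. L. McLeish \paper Dependent central limit theorems and invariance principles \jour Ann. Probab. \vol 2 \yr 1974 \pages 620--628 \endref

\ref\key PZ \by M. Peligrad and N. Zhang \paper On the normal approximation for random fields via martingale methods \paperinfo arXiv:1702.01143 \yr 2017 \endref

\ref\key V15 \by D. Voln\'y \paper A central limit theorem for fields of martingale differences \jour C. R. Math. Acad. Sci. Paris \vol 353 \yr 2015 \pages 1159--1163 \endref

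\ref\key V19 \by D. Voln\'y \paper On limit theorems for fields of martingale differences \jour Stochastic Process. Appl. \vol 129 \yr 2019 \pages 841--859 \finalinfo arXiv:1803.09100 \endref

\ref\key V26 \by D. Voln\'y \paper On convergence to non normal laws for ergodic random fields \paperinfo arXiv:2605.31085 \yr 2026 \endref

\ref\key WaW \by Y. Wang and M. Woodroofe \paper A new condition for the invariance principle for stationary random fields \jour Statist. Sinica \vol 23 \yr 2013 \pages 1673--1696 \endref

\endRefs
\enddocument
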